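# Partially CAT(−1) groups are acylindrically hyperbolic: a pigeonhole proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genevois and Stocker proved that a group acting geometrically on a geodesically complete proper CAT(0) space is virtually cyclic or acylindrically hyperbolic as soon as one point has a CAT(−1) neighbourhood. We give a one-page proof. A periodic orbit of a self-map of a finite set gives a periodic chain of small balls, and the shortest periodic path through this chain is a rank-one axis.

## 1. Introduction

**Theorem** (Genevois–Stocker [GS, Theorem 1.1]). *Let $G$ be a group acting geometrically on a geodesically complete proper CAT(0) space $X$. Suppose that some point of $X$ has a CAT(−1) neighbourhood. Then $G$ is virtually cyclic or acylindrically hyperbolic.*

A line through such a point plainly bounds no flat half-plane. The difficulty is to find a *periodic* line that bounds no flat half-plane. Once one is found, the standard criterion (R) of Section 2 applies. This is the last step of each proof described below, and of ours.

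### Previous proofs

*The proof in* [GS] has three stages before (R).

1. An induction on nested shadows produces a ray, and then a line, that meets CAT(−1) balls at bounded intervals (Proposition 3.2 there).
2. The combinatorial Gauss–Bonnet formula and hyperbolic trigonometry show that this line is contracting (Proposition 3.6 there). A variant using Alexandrov's Gauss–Bonnet formula, suggested by Lytchak, is also indicated.
3. The line need not be periodic. A rank-one element is obtained from it through a quoted result (Theorem 2.3 there), which rests on work of Ballmann and Buyalo [BB].

*A shorter route* applies [BB] directly, although I have not seen it in print. By [BB, Proposition 1.10], restated in [PS, Theorem 22], if $G$ has no rank-one element, then each point $\xi$ of a minimal closed invariant subset of $\partial X$ is within Tits distance $\pi$ of every boundary point. But some line through the CAT(−1) point ends at $\xi$, and its ends are at Tits distance greater than $\pi$. This deduction leaves the construction of the periodic line inside the quoted proposition. Written out in full, it needs the visual boundary, the Tits metric, minimal sets, dual pairs of boundary points, and Ballmann's lemmas on rank-one lines [B2, §III.3].

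*For closed manifolds*, a periodic rank-one geodesic is provided by Ballmann [B1]. That argument uses recurrence of the geodesic flow, which comes from the Liouville measure.

### What is new

The contribution of this note is a direct and elementary proof of the following statement, from which the Theorem follows at once. A *flat strip* is a subset isometric to $\mathbb R\times[0,w]$ with $w>0$.

**Proposition.** *Let $G$ act geometrically on a geodesically complete proper CAT(0) space $X$ with more than one point. Suppose that $p\in X$ lies in no flat strip. Then, for every $r>0$, some element of $G$ has an axis that meets the closed ball $\bar B(p,r)$.*

The proof has three steps: a compactness argument, the pigeonhole principle, and a minimisation of length. It uses no boundary at infinity, angles, curvature estimates, contracting geodesics or invariant measures, and it quotes nothing from [GS], [BB], [B1] or [B2].

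Step 1 is a familiar argument, close to [B2, Lemma III.3.1] and [GS, Lemma 3.4], and both general proofs above need a version of it. Steps 2 and 3 replace everything else that those proofs do before (R). The shortening move in Step 3 goes back to Birkhoff. I claim novelty only for the proof, not for the statements.

## 2. Conventions and quoted results

The space $X$ is *proper* if closed balls are compact. A *line* is an isometric embedding $\mathbb R\to X$, or its image. The space is *geodesically complete* if every nondegenerate geodesic segment lies in a line.

A *geometric* action is a proper cocompact action by isometries. For such an action and any $p\in X$, the sets $\{g\in G: d(p,gp)\le t\}$ are finite, and there is $D$ such that every point of $X$ is within distance $D$ of $Gp$. An *axis* of an isometry $h$ is a line $c$ such that $hc(t)=c(t+\ell)$ for some $\ell>0$ and all $t$.

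We use three textbook facts about CAT(0) spaces.

* **Convexity** [BH, II.2.2]. If $c,c'$ are constant-speed geodesics defined on the same interval, then $t\mapsto d(c(t),c'(t))$ is convex.
* **Local geodesics are geodesics** [BH, II.1.4].
* **Flat Strip Theorem** [BH, II.2.13]. If two lines $c,c'$ have different images and $d(c(t),c'(t))$ is bounded, then they bound a flat strip.

We also use the standard criterion for acylindrical hyperbolicity.

> **(R)** Let $G$ act properly by isometries on a proper CAT(0) space. If some element of $G$ is *rank-one*, that is, has an axis that bounds no flat half-plane, then $G$ is virtually cyclic or acylindrically hyperbolic.

This is due to Sisto [S], combined with results of Bestvina–Fujiwara [BF] and Osin [O]. It is stated in this form in [CH, Proposition 3.2].

## 3. The proof

### Proof of the Proposition

Let $B=\bar B(p,r)$. Choose $D$ so that every point of $X$ is within distance $D$ of $Gp$, and put $R=D+r$.

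**Step 1: compactness.** *There is $L>2r$ with the following property. If $p\in[a,b]$ and*
$$d(a,p)\ge L,\qquad d(b,p)\ge L,\qquad d(x,a)\le R,\qquad d(y,b)\le R,$$
*then $[x,y]$ meets $B$.*

Otherwise, for every large integer $n$ there is a counterexample $a_n,b_n,x_n,y_n$ with $L=n$. Let $c_n\colon I_n\to X$ parametrise $[a_n,b_n]$ by arc length with $c_n(0)=p$, so that $I_n\supseteq[-n,n]$. Let $c_n'\colon I_n\to X$ parametrise $[x_n,y_n]$ at constant speed. This speed differs from $1$ by at most $R/n$. By convexity, $d(c_n(t),c_n'(t))\le R$ on $I_n$.

By the Arzelà–Ascoli theorem, along a subsequence $c_n$ and $c_n'$ converge to lines $c$ and $c'$ with $d(c(t),c'(t))\le R$ for all $t$. The line $c$ passes through $p$, while $c'$ stays at distance at least $r$ from $p$. So they bound a flat strip containing $p$, a contradiction.

**Step 2: pigeonhole.** *There are $h\in G$, an integer $m\ge2$, and translates $B_i$ $(i\in\mathbb Z)$ of $B$ such that $B_0=B$ and, for all $i$:*

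* *(a) $B_{i+m}=hB_i$;*
* *(b) $B_{i-1}\cap B_i=\varnothing$;*
* *(c) every geodesic from $B_{i-1}$ to $B_{i+1}$ meets $B_i$.*

The set
$$S=\{s\in G:\ L\le d(p,sp)\le L+2D\}$$
is finite. Every point at distance $L+D$ from $p$ is within distance $D$ of $sp$ for some $s\in S$. Such points exist because $X$ contains a line, so $S$ is nonempty.

Define a map $f\colon S\to S$ as follows. Given $s\in S$, extend $[s^{-1}p,p]$ beyond $p$ to a point $b$ with $d(p,b)=L+D$, and choose $f(s)\in S$ with $d(f(s)p,b)\le D$. Every point of $s^{-1}B$ is within distance $R$ of $a=s^{-1}p$, and every point of $f(s)B$ is within distance $R$ of $b$. By Step 1,
$$\text{every geodesic from } s^{-1}B \text{ to } f(s)B \text{ meets } B. \tag{$*$}$$

A self-map of a nonempty finite set has a periodic orbit. So there is a periodic sequence $(s_i)_{i\in\mathbb Z}$ in $S$ with $s_{i+1}=f(s_i)$. Let $m\ge 2$ be a period, not necessarily the least one. Define $g_i\in G$ for all $i\in\mathbb Z$ by
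$$g_0=1,\qquad g_i=g_{i-1}s_i,$$
and put $B_i=g_iB$ and $h=g_m$.

Periodicity of $(s_i)$ gives $g_{i+m}=hg_i$, hence (a). The centres of $B_{i-1}$ and $B_i$ are at distance $d(p,s_ip)\ge L>2r$, hence (b). Finally, $B_{i-1}=g_is_i^{-1}B$ and $B_{i+1}=g_if(s_i)B$, so (c) is $(*)$ for $s=s_i$, translated by $g_i$.

**Step 3: pulling tight.** *The element $h$ has an axis that meets $B$.*

Consider all sequences $(x_i)_{i\in\mathbb Z}$ with $x_i\in B_i$ and $x_{i+m}=hx_i$. By (a), they are parametrised by the compact set $B_1\times\dots\times B_m$. Choose one that minimises the length of a period,
$$\ell=\sum_{j=1}^{m}d(x_{j-1},x_j).$$
The summands depend only on $j$ modulo $m$, and they are positive by (b).

We claim that $x_i\in[x_{i-1},x_{i+1}]$ for every $i$. By (c), there is a point $z\in B_i\cap[x_{i-1},x_{i+1}]$. Replace $x_{i+km}$ by $h^kz$ for every $k\in\mathbb Z$. The new sequence is admissible, and $x_{i-1}$ and $x_{i+1}$ have not moved because $m\ge2$. The length of a period has therefore decreased by
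$$d(x_{i-1},x_i)+d(x_i,x_{i+1})-d(x_{i-1},x_{i+1})\ \ge\ 0.$$
By minimality this number is zero, which proves the claim.

So the concatenation of the segments $[x_{i-1},x_i]$, $i\in\mathbb Z$, is a local geodesic defined on $\mathbb R$, and hence a line. The element $h$ translates it by $\ell>0$, and it contains $x_0\in B$. ∎

### Proof of the Theorem

If $X$ is a point, then $G$ is finite and hence virtually cyclic. Otherwise, choose a closed ball $B=\bar B(p,r)$, with $r>0$, in the interior of the CAT(−1) neighbourhood $U$.

No flat strip meets $B$. If one did, then $U$ would contain a small nondegenerate Euclidean triangle, and such a triangle violates the CAT(−1) inequality.

By the Proposition, some $h\in G$ has an axis that meets $B$. This axis bounds no flat strip, and so no flat half-plane. Thus $h$ is rank-one, and (R) applies. ∎

## Appendix (not needed for the proof)

Criterion (R) incorporates the general fact that rank-one axes are contracting [BF, Theorem 5.4]. Here a line is *contracting* if the balls disjoint from it have nearest-point projections of uniformly bounded diameter. One might suspect that the Gauss–Bonnet computation of [GS] has merely moved into that fact. We therefore check directly that our axis is contracting. The idea of counting angles comes from [GS], but periodicity removes the triangulation and the trigonometry.

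We use the Flat Quadrilateral Theorem [BH, II.2.11]: the angles of a quadrilateral in $X$ sum to at most $2\pi$, and in the case of equality its convex hull is a convex Euclidean quadrilateral.

Let $c$ be the axis just constructed, let $P\colon X\to c$ be the nearest-point projection, and put $q_i=h^ix_0$. Each $q_i$ has a CAT(−1) neighbourhood. For $u,v\notin c$ with $Pu=q_i$ and $Pv=q_{i+1}$, put
$$\theta(u,v)=\angle_u(q_i,v)+\angle_v(q_{i+1},u).$$
The quadrilateral $q_iq_{i+1}vu$ has angles at least $\pi/2$ at $q_i$ and $q_{i+1}$ [BH, II.2.4]. If $\theta(u,v)\ge\pi$, it would be Euclidean with a right angle at $q_i$, which is impossible. So $\theta<\pi$. By compactness, $h$-invariance and upper semicontinuity of angles [BH, II.3.3], there is $\delta>0$ such that
$$\theta(u,v)\le\pi-\delta \tag{$**$}$$
whenever $d(u,c)=d(v,c)=1$.

The same bound holds when both distances exceed $1$. Indeed, take $u'\in[q_i,u]$ and $v'\in[q_{i+1},v]$ at distance $1$ from $c$. The angles of $u'v'vu$ at $u'$ and $v'$ sum to at least $2\pi-\theta(u',v')\ge\pi+\delta$, so the other two sum to at most $\pi-\delta$.

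Fix an integer $N>\pi/\delta$ and put $K=(N+1)\ell+1$. It suffices to show that $d(x,y)\le d(x,Px)$ implies $d(Px,Py)\le2K$. We may assume $d(Px,Py)>K$. Then $[Px,Py]$ contains $N+1$ consecutive points $q_i$, all within distance $K-1$ of $Px$. By continuity of $P$, they are the projections of points $y_i$ lying in order on $[x,y]$.

Suppose that $d(y_i,q_i)>1$ for all these $i$, and add the $N$ inequalities $(**)$ for consecutive pairs. The two angles at each of the $N-1$ inner points $y_i$ sum to at least $\pi$. This gives $(N-1)\pi\le N(\pi-\delta)$, contrary to the choice of $N$. Hence $d(y_i,Px)\le K$ for some $i$, and
$$d(y_i,y)=d(x,y)-d(x,y_i)\le d(x,Px)-d(x,y_i)\le K.$$
Since $P$ is 1-Lipschitz, $d(Px,Py)\le d(Px,y)\le2K$. ∎
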